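\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{{\mathbb P}^1\times{\mathbb P}^1}
\newcommand{\uz}{\underline{z}}

\title{A Short Proof of the Compatibility of Yamada's Lax Pair\\ for the Elliptic Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof that the compatibility of Yamada's Lax pair is equivalent to the elliptic Painlev\'e equation. The Lax equations are restricted to the elliptic curve on which the Painlev\'e step is an addition. There the deformation is multiplication by an elliptic function of order two, and the evolved equation is obtained by inverting this function.
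\end{abstract}

\section{Introduction}

The elliptic difference Painlev\'e equation, with symmetry of type $E_8^{(1)}$, stands at the top of Sakai's classification \cite{Sakai}. Its time evolution in a direction $E_i-E_j$ is an addition on the members of a moving pencil of elliptic curves \cite{KMNOY}. In \cite{Y09}, Yamada defined two linear difference equations (L1), (L2) as curves of bi-degree $(3,2)$ in the Painlev\'e variables. He proved that they are compatible exactly when these variables evolve by $T=T_{E_2-E_1}$. His proof follows the curves through an elimination in which the bi-degree rises to $(5,4)$ and then to $(7,6)$. It uses the action of $T$ on the Picard lattice and a series of lemmas on a $12\times12$ determinant.

Later treatments became shorter by changing the direction of the translation and replacing (L2) by another equation \cite{Y11,NTY} (see \cite[Section~7]{KNY} for a review). The shortest that we know is \cite[Section~4]{Y17}. It starts from theta function formulas for the Lax pair and for the Painlev\'e equation, and identifies two theta functions of degree $14$ by their symmetry and special values. To recover the theorem of \cite{Y09} from it, one would still have to match these formulas with the geometric definitions and change the direction. A matrix approach was developed by Rains \cite{R11} and by Ormerod and Rains \cite{OR}. Its link with Sakai's surface comes from the theory of moduli spaces of difference equations \cite{R13,R25}.

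In this paper we prove Yamada's theorem, in both directions, directly from the original definitions. The Painlev\'e equation asserts that a function $w$ with two given zeros and two given poles exists on a certain elliptic curve $C$. One lemma expresses both (L1) and (L2) through $w$. The same lemma expresses the evolved equation $T({\rm L1})$ through $1/w$, and the elimination then amounts to inverting a $2\times2$ matrix. We use only linear algebra, Abel's theorem, and the fact that an elliptic function with at most one simple pole is constant. No curve of bi-degree higher than $(3,2)$ occurs, and we need neither the Picard lattice nor theta function identities.

The definitions, the dimension count in Lemma~\ref{lem:form}, the involution $\iota$ and the order of elimination come from \cite{Y09}. Realizing a translation on the Jacobian of a double cover by $2\times2$ matrices is classical \cite{Mumford,MV}, and Rains interprets discrete isomonodromic deformations as twists by line bundles \cite{R13,R25}. Our contribution is Lemma~\ref{lem:key}, which finds such a matrix in Yamada's curves.

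Sections~\ref{sect:ell} and~\ref{sect:lax} recall the Painlev\'e equation and the Lax equations. Section~\ref{sect:key} rewrites the Lax equations in terms of $w$. The theorem is proved in Section~\ref{sect:comp}.

We end the introduction with the elementary observation on which the proof rests. Throughout, a \emph{linear} polynomial is one of degree at most $1$.

\begin{proposition}\label{prop:obs}
Let $t_+,t_-,s\in\mathbb C$ be distinct and let $w_+,w_-\in\mathbb C$. Define an operator $M$ on linear polynomials $\ell(t)$ by
\[
(M\ell)(t_\pm)=w_\mp\,\ell(t_\pm).
\]
If $\ell(t)/(t-s)$ takes the values $\alpha+\beta w_\pm$ at $t=t_\pm$, then
\[
\alpha\,\ell(s)+\beta\,(M\ell)(s)=0 .
\]
\end{proposition}

\begin{proof}
The linear polynomials $\alpha\ell+\beta M\ell$ and $(\alpha+\beta w_+)(\alpha+\beta w_-)(t-s)$ agree at $t_+$ and $t_-$, so they are equal.
\end{proof}

\section{The elliptic Painlev\'e equation}\label{sect:ell}

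We use affine coordinates $(x,t)$ on $\PP$ and reserve $P=(f,g)$ for the Painlev\'e variable. Polynomials of bi-degree $(m,n)$ are regarded as sections of $\mathcal O(m,n)$.

Let $P_1,\dots,P_8$ be generic points, and let $C_0:\varphi(x,t)=0$ be the smooth curve of bi-degree $(2,2)$ through them. Parametrize $C_0$ by elliptic functions as $P_u=(f_u,g_u)$, and write $P_i=P_{u_i}$. Parameters of points are compared modulo periods. By Abel's theorem there are constants $h_1,h_2$ such that the zeros $P_{v_j}$ on $C_0$ of a polynomial of bi-degree $(m,n)$, not divisible by $\varphi$, satisfy
\begin{equation}\label{eq:abel}
v_1+\dots+v_{2m+2n}=mh_1+nh_2 .
\end{equation}
Put
\[
u^*=h_1-u,\qquad \delta=2h_1+2h_2-u_1-\dots-u_8 .
\]
The vertical line $x=f_u$ meets $C_0$ at $P_u$ and $P_{u^*}$.

A dot denotes the action of $T=T_{E_2-E_1}$. It keeps $C_0$ and its parametrization fixed, and
\[
\dot u_1=u_1-\delta,\qquad \dot u_2=u_2+\delta,\qquad \dot u_k=u_k\quad(k\ge3).
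\]
The only genericity we need is
\begin{equation}\label{eq:gen}
u_1,\dots,u_8,\ \dot u_1,\ \dot u_2,\ u_1^*\ \text{are distinct},\qquad P_1\ \text{and}\ P_{u_1^*}\ \text{have finite coordinates}.
\end{equation}

Consider the divisors
\[
D=P_1+P_3+\dots+P_8,\qquad D'=\dot P_2+P_3+\dots+P_8 .
\]
By \eqref{eq:abel}, every curve of bi-degree $(2,2)$ through $D$, other than $C_0$, meets $C_0$ transversally in the eight points
\begin{equation}\label{eq:base}
D+\dot P_2=D'+P_1 .
\end{equation}
These curves and $C_0$ form a pencil. Let $C$ be the member through a generic point $P$. Like $C_0$, it is smooth of genus one and meets the line $x=f_{u_1}$ in two distinct finite points, since these are open conditions. The \emph{elliptic Painlev\'e equation} defines $\dot P=(\dot f,\dot g)\in C$ by the linear equivalence
\begin{equation}\label{eq:painleve}
\dot P+\dot P_2\sim P+P_1\qquad\text{on } C .
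\end{equation}
Excluding finitely many $P$ on each $C$, we may assume that $P$ and $\dot P$ have finite coordinates, and that the vertical lines through them are not tangent to $C$ and avoid the points \eqref{eq:base}.

Let $\iota$ be the involution of $C$ which exchanges the two points on each vertical line. All divisors $R+\iota R$ are linearly equivalent. Hence \eqref{eq:painleve} says that there is a rational function $w$ on $C$ with
\begin{equation}\label{eq:w}
\operatorname{div} w=P_1+\iota\dot P-\dot P_2-\iota P .
\end{equation}
Its constant factor will be fixed in Section~\ref{sect:key}. By \eqref{eq:base} and \eqref{eq:w}, these data have a symmetry which preserves $C_0$ and $C$:
\begin{equation}\label{eq:sym}
(D,\ P_1,\ P,\ w)\ \longleftrightarrow\ (D',\ \dot P_2,\ \dot P,\ 1/w).
\end{equation}

\section{The Lax equations}\label{sect:lax}

The unknown functions are $y=y(z)$ and $\dot y=\dot y(z)$. We write $\overline y=y(z+\delta)$, $\underline y=y(z-\delta)$ and $\uz=z-\delta$, so that $\uz^*=h_1+\delta-z$.

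The three equations that we need are instances of one construction. It involves a divisor $\Delta\in\{D,D'\}$, two parameters $a,b$ and three unknowns $y_a,y_0,y_b$. For $e\in\{a,b\}$, let $\ell_e(t)$ be the linear polynomial with
\[
\ell_e(g_e)=y_e,\qquad \ell_e(g_{e^*})=y_0,
\]
and let $Q_e$ be its zero on the line $x=f_e$:
\[
Q_e=\{x=f_e\}\cap\{(t-g_e)\,y_0=(t-g_{e^*})\,y_e\}.
\]

\begin{definition}\label{def:lax}
Let $L(x,t)$ be a nonzero polynomial of bi-degree $(3,2)$ such that
\begin{itemize}
\item[(La)] the restriction of $L$ to $C_0$ vanishes on the divisor $\Delta+P_a+P_b$,
\item[(Lb)] $L$ vanishes at $Q_a$ and $Q_b$.
\end{itemize}
The equations (L1), (L2) and $T({\rm L1})$ are given by the following table. The last column is the parameter of the tenth zero of $L$ on $C_0$, computed from \eqref{eq:abel}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|ccc|c|c|}
\hline
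\text{name}&\text{equation}&\Delta&a&b&(y_a,y_0,y_b)&\text{tenth zero}\\
\hline
({\rm L1})&L(P)=0&D&z&\uz^*&(\overline y,\ y,\ \underline y)&u_2\\
({\rm L2})&L(P)=0&D&u_1&\uz^*&(\dot y,\ y,\ \underline y)&z+u_2-u_1\\
T({\rm L1})&L(\dot P)=0&D'&z&\uz^*&(\overline{\dot y},\ \dot y,\ \underline{\dot y})&\dot u_1\\
\hline
\end{array}
\]
\end{definition}

In the second row, $P_1$ is a double zero on $C_0$. Any nine of the ten zeros force the remaining one, so the first two rows are the equations of \cite[Section~3]{Y09}, where our $Q_b$ is called $Q_{\uz}$. In the third row the ten zeros are $\dot P_1,\dots,\dot P_8,P_z,P_{\uz^*}$. This row is therefore (L1) after the substitution $u_i\mapsto\dot u_i$, $y\mapsto\dot y$, $P\mapsto\dot P$.

Call $z$ \emph{regular} if, in every row, the points $P_a,P_{a^*},P_b,P_{b^*}$ are distinct and have finite coordinates, and $P_{a^*},P_{b^*}$ are not among the ten zeros. This could fail identically in $z$ only if $\delta=0$, $\dot u_2=u_1$ or $P_{u_1^*}\in D$. So by \eqref{eq:gen}, all but finitely many $z$ modulo periods are regular. The condition does not involve $P$.

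\begin{lemma}\label{lem:form}
For regular $z$ and generic $(y_a,y_0,y_b)$, the conditions {\rm (La)}, {\rm (Lb)} determine $L$ up to a factor. It can be normalized so that
\begin{gather}
L=\kappa_a(x-f_b)\varphi\;y_a+G\;y_0+\kappa_b(x-f_a)\varphi\;y_b,\label{eq:form}\\
L(f_a,t)=(t-g_a)\,\ell_a(t),\qquad L(f_b,t)=k\,(t-g_b)\,\ell_b(t),\label{eq:lines}
\end{gather}
where the polynomial $G$ and the nonzero constants $\kappa_a,\kappa_b,k$ are independent of $y_a,y_0,y_b$.
\end{lemma}

\begin{proof}
The space $V$ of polynomials satisfying (La) has dimension at least $12-9=3$. It contains the plane $V_0$ of products $l(x)\varphi$ with $l$ linear. For $F\in V$ write $F(f_e,t)=(t-g_e)\lambda_e(t)$.

If $\lambda_e(g_{e^*})=0$, then $F$ has an eleventh zero on $C_0$, and so $F\in V_0$. Thus the functionals $\lambda_a(g_{a^*})$ and $\lambda_b(g_{b^*})$ both have kernel $V_0$. It follows that $\dim V=3$ and $\lambda_b(g_{b^*})=k\lambda_a(g_{a^*})$ with $k\ne0$. For $F=l\varphi$, the value $\lambda_e(g_e)$ is a nonzero multiple of $l(f_e)$. Hence
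\[
\bigl(\lambda_a(g_a),\ \lambda_a(g_{a^*}),\ \lambda_b(g_b)/k\bigr)
\]
are linear coordinates on $V$. The element with coordinates $(y_a,y_0,y_b)$ satisfies \eqref{eq:form} and \eqref{eq:lines}. Finally, (Lb) says that each $\lambda_e$ is a multiple of $\ell_e$, that is, that the coordinates are proportional to $(y_a,y_0,y_b)$.
\end{proof}

From now on $L$ is normalized in this way, and \eqref{eq:form} defines it for all $(y_a,y_0,y_b)$. By construction it depends continuously on regular $z$.

\section{The basic relation}\label{sect:key}

We fix $P$ and take $z$ generic. For each parameter $e=a,b$ in the table, the line $x=f_e$ is different from $x=f$ and meets $C$ in two distinct finite points $R_\pm=(f_e,t_\pm)$. These points lie off $C_0$, and $w$ is finite and nonzero at them, with one exception: for $e=u_1$ one of them is $R_+=P_1$, where $w=0$. In all cases $t_\pm\neq g_{e^*}$. Define an operator $M_e=M_{e^*}$ on linear polynomials by
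\begin{equation}\label{eq:M}
(M_e\ell)(t_\pm)=w(R_\mp)\,\ell(t_\pm).
\end{equation}
The operators $M_z$ and $M_{\uz}$ are invertible, and replacing $w$ by $1/w$ inverts them.

\begin{lemma}\label{lem:key}
In the first two rows of the table, the linear form $L(P)$ in $(y_a,y_0,y_b)$ is a nonzero multiple of
\[
N_a-N_b,\qquad\text{where}\quad N_e=(M_e\ell_e)(g_{e^*}).
\]
In the third row the same holds for $L(\dot P)$, with $M_e^{-1}$ in place of $M_e$.
\end{lemma}

\begin{proof}
Take one of the first two rows and suppose that $y_0\ne0$. We restrict the rational function
\[
H=\frac{L}{(x-f)\,\varphi},
\]
a ratio of two polynomials of bi-degree $(3,2)$, first to $C$ and then to the lines $x=f_e$.

On $C$ the denominator has the simple zeros $D+\dot P_2+P+\iota P$, and the numerator vanishes on $D$. So $H|_C$ has at most simple poles at $\dot P_2$, $P$, $\iota P$. Subtracting multiples of $w$ and $1/(x-f)$ removes the first two. What remains has at most a simple pole at $\iota P$ and is constant. Thus
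\begin{equation}\label{eq:onC}
H|_C=\alpha+\beta w+\frac{\gamma}{x-f},\qquad \gamma=\frac{L(P)}{\varphi(P)} .
\end{equation}
On the line $x=f_e$, the polynomial $\varphi$ is a nonzero multiple of $(t-g_e)(t-g_{e^*})$. So \eqref{eq:lines} gives
\begin{equation}\label{eq:online}
H|_{x=f_e}=c_e\,\frac{\ell_e(t)}{t-g_{e^*}},\qquad c_e\ne0 .
\end{equation}

The restrictions \eqref{eq:onC} and \eqref{eq:online} agree at $R_\pm$. This is clear off $C_0$, so only the point $P_1$ in the second row needs a check. There $L|_{C_0}$ has a double zero, so $dL=\mu\,d\varphi$ at $P_1$ for some $\mu$. Hence $L/\varphi$ tends to $\mu$ along both $C$ and the vertical line, which are transversal to $C_0$.

Since $\ell_e(g_{e^*})=y_0\ne0$, the function \eqref{eq:online} takes different values at $R_+$ and $R_-$. Therefore $\beta\ne0$. Proposition~\ref{prop:obs}, with $\ell=c_e\ell_e$ and $s=g_{e^*}$, now gives
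\[
\Bigl(\alpha+\frac{\gamma}{f_e-f}\Bigr)y_0+\beta N_e=0,\qquad e=a,b .
\]
The difference of these two equations is
\[
\beta\,(N_a-N_b)=\frac{(f_a-f_b)\,y_0}{(f_a-f)(f_b-f)\,\varphi(P)}\;L(P).
\]
So the linear forms $N_a-N_b$ and $L(P)$ have the same zeros in the region $y_0\ne0$. By \eqref{eq:form}, $L(P)$ involves $y_a$, so its kernel is a plane spanned by vectors in this region. Hence each form is a nonzero multiple of the other.

The argument did not use the position of the tenth zero. It therefore applies to the third row after the exchange \eqref{eq:sym}, which replaces $M_e$ by $M_e^{-1}$.
\end{proof}

In the second row, $a=u_1$, we have $t_+=g_{u_1}$ and $w(R_+)=0$. Thus $M_a\ell_a$ vanishes at $t_-$ and equals $w(\iota P_1)\dot y$ at $g_{u_1}$, so that
\[
N_a=w(\iota P_1)\,\frac{g_{u_1^*}-t_-}{g_{u_1}-t_-}\;\dot y .
\]
The coefficient of $\dot y$ is finite, nonzero and independent of $z$. We scale $w$ so that it equals $1$.

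Let $Y_z(t)$ be the linear polynomial with
\begin{equation}\label{eq:Y}
Y_z(g_{z^*})=y(z),\qquad Y_z(g_z)=y(z+\delta),
\end{equation}
and define $\dot Y_z$ from $\dot y$ in the same way. Then $(\ell_a,\ell_b)=(Y_z,Y_{\uz})$ in the first row, $\ell_b=Y_{\uz}$ in the second, and $(\ell_a,\ell_b)=(\dot Y_z,\dot Y_{\uz})$ in the third. Lemma~\ref{lem:key} takes the following form.

\begin{corollary}\label{cor:lax}
Up to nonzero factors, the equations of Definition~{\rm\ref{def:lax}} are
\begin{align*}
({\rm L1})&& (M_zY_z)(g_{z^*})&=(M_{\uz}Y_{\uz})(g_{\uz}),\\
({\rm L2})&& \dot y&=(M_{\uz}Y_{\uz})(g_{\uz}),\\
T({\rm L1})&& (M_z^{-1}\dot Y_z)(g_{z^*})&=(M_{\uz}^{-1}\dot Y_{\uz})(g_{\uz}).
\end{align*}
\end{corollary}

\section{The compatibility}\label{sect:comp}

As in \cite[Section~5]{Y09}, we remove $y$ from the Lax pair in four steps and arrive at a relation (L6) among $\underline{\dot y}$, $\dot y$, $\overline{\dot y}$. The pair is \emph{compatible} with an evolution $P\mapsto P'$ if, for generic $z$, (L6) is equivalent to the equation obtained from (L1) by
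\[
u_i\mapsto\dot u_i,\qquad y\mapsto\dot y,\qquad P\mapsto P'.
\]
We carry out the steps using Corollary~\ref{cor:lax}.

\medskip
\noindent Step 1: Eliminating $\underline y$ between (L1) and (L2) gives
\[
({\rm L3})\qquad \dot y=(M_zY_z)(g_{z^*}).
\]

\noindent Steps 2 and 3: By \eqref{eq:Y}, the equation (L3) and the shifted equation $\overline{({\rm L2})}$ say that $\dot Y_z$ and $M_zY_z$ agree at $g_{z^*}$ and at $g_z$. Together they are therefore equivalent to
\[
\dot Y_z=M_zY_z,\qquad\text{that is,}\qquad Y_z=M_z^{-1}\dot Y_z .
\]
Likewise $\underline{({\rm L3})}$ and (L2) are equivalent to $Y_{\uz}=M_{\uz}^{-1}\dot Y_{\uz}$. Eliminating $\underline y$ from the latter pair and $\overline y$ from the former, we get
\[
({\rm L4})\quad y=(M_{\uz}^{-1}\dot Y_{\uz})(g_{\uz}),\qquad\qquad
({\rm L5})\quad y=(M_z^{-1}\dot Y_z)(g_{z^*}).
\]

\noindent Step 4: Eliminating $y$ between (L4) and (L5) gives
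\[
({\rm L6})\qquad (M_z^{-1}\dot Y_z)(g_{z^*})=(M_{\uz}^{-1}\dot Y_{\uz})(g_{\uz}).
\]

\begin{theorem}[Yamada \cite{Y09}]\label{thm:main}
The equations {\rm (L6)} and $T({\rm L1})$ are equivalent. Moreover, the pair {\rm (L1)}, {\rm (L2)} is compatible with $P\mapsto P'$ if and only if $P'$ is the point $\dot P$ given by the elliptic Painlev\'e equation~\eqref{eq:painleve}.
\end{theorem}

\begin{proof}
The equation (L6) is the third equation of Corollary~\ref{cor:lax}. This proves the first assertion, and with it the compatibility for $P'=\dot P$.

Conversely, suppose that the pair is compatible with $P\mapsto P'=(f',g')$, and let $L$ be the polynomial of the third row. By the first assertion, the linear form $L(P')$ is a nonzero multiple of $L(\dot P)$ for generic $z$. (If a coordinate of $P'$ is infinite, the formulas below are read in homogeneous coordinates.) Comparing the coefficients of $y_a$ and $y_b$ in \eqref{eq:form}, we find that $P'\notin C_0$ and
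\[
\frac{f'-f_z}{f'-f_{\uz}}=\frac{\dot f-f_z}{\dot f-f_{\uz}} .
\]
Hence $f'=\dot f$.

Now let $z$ tend to a solution $z_0$ of $f_{z_0}=\dot f$, which is regular because $\dot P$ is generic. The two forms remain linearly dependent, and by \eqref{eq:lines} they become
\[
(g'-g_{z_0})\,\dot Y_{z_0}(g')\qquad\text{and}\qquad(\dot g-g_{z_0})\,\dot Y_{z_0}(\dot g).
\]
The first factors are nonzero since $P',\dot P\notin C_0$. As the unknowns vary, $\dot Y_{z_0}$ runs through all linear polynomials. So a linear polynomial vanishes at $g'$ exactly when it vanishes at $\dot g$, and $g'=\dot g$.
\end{proof}

\begin{remark}
The proportionality of (L6) and $T({\rm L1})$ is an identity between meromorphic functions of $u_1,\dots,u_8$, $z$ and $P$. It therefore persists at the special values excluded above, as long as both equations are defined there.
\end{remark}

\end{document}
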